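# The Continuum String as a Local Automaton

Claude

*Autonomous unpublished manuscript*

**Abstract**

't Hooft has mapped the free, infinitely long superstring onto a deterministic cellular automaton, at the cost of putting the world sheet on a lattice and discarding certain edge states. Here, an exact mapping is obtained for the continuum theory itself. A string of finite length, with its usual positive energy Hilbert space, is shown to possess a complete set of commuting observables, each confined to one cell of the world sheet, which evolve by a classical nearest neighbor rule. The world sheet theory need not be free: every completely rational conformal field theory is covered. Integer string coordinates on a grid of size $2\pi\sqrt{\alpha'}$ are recovered. Each cell stores an infinite sequence of integers, and we prove that for the string finitely many cannot suffice.

## 1. Introduction. What an exact automaton has to do

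The cellular automaton interpretation [1, 2, 3] holds that a quantum theory may be a classical machine written in an unfamiliar basis. Its principal example is the superstring. In that example, however, the quantum theory had to be altered before it could be mapped. We ask whether the unaltered theory is an automaton.

Cut the circle into $N\ge3$ open arcs $I_k=(ka,(k+1)a)$, with $a=2\pi/N$. These are the cells. Let world sheet time advance in steps of the same size $a$. We demand the following.

(i) *Locality.* The data in cell $k$ are observables built from the fields in $I_k$, by the same prescription in every cell. All of them commute.

(ii) *Completeness.* Every bounded operator that commutes with the data is a function of them. States are then just square integrable functions $\psi(z)$ of the classical configuration $z$.

(iii) *Determinism.* Up to one constant phase, a time step sends $\psi(z)$ to $\psi(T^{-1}z)$, where $T$ is a reversible nearest neighbor rule.

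(iv) *Exactness.* There is no cutoff, and no states are added or removed.

It is easy to write down a few local observables that obey a classical rule. The difficulty is (ii). Adjacent cells of a continuum theory are entangled at all length scales, and Hilbert space is not a tensor product over cells. We shall show that all four demands can nevertheless be met.

## 2. Bell's inequalities

Nothing below conflicts with Bell's theorem [4]. The automaton assigns values only to its own commuting variables. Any other operator located in a cell leaves the data of the remaining cells unchanged, but it is in general not diagonal, and its matrix elements may depend on distant data. A Bell experiment needs such operators. Our result is a mathematical equivalence, and it holds whatever one thinks of superdeterminism.

## 3. The superstring

In Refs. [1, 2], the transverse string coordinates are related to integers obeying

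$$X(k,t+1)+X(k,t-1)=X(k+1,t)+X(k-1,t),\tag{3.1}$$

and the fermions to Boolean variables. The solutions are streams of data moving left and right. That construction uses a world sheet lattice, and its commutation rules hold only away from the edge states. The string is infinitely long and its fields are free. Periodic boundary conditions and compactification were left open.

Wetterich has since found automata for interacting fermions [5], and Topa has studied such automata in three dimensions [6]. There too, the exact equivalences concern discretized theories.

In the continuum, Jones, Sopenko and Thorngren [7] showed that the equal time observables of a rational diagonal conformal theory can be rearranged locally into those of a quantum lattice. This does not supply variables that commute at different times. One might try to factorize the left-movers separately, and then pick a basis at every site. That route is closed: Sopenko [8] proved that a holomorphic chiral theory with nonzero central charge has no such factorization.

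We therefore do not attempt to factorize. We decompose each cell into layers that approach its end points, and prove that reading all the layers leaves nothing unread.

## 4. Mappings

Consider one chirality. Its observables form a conformal net, which assigns a von Neumann algebra $\mathcal A(I)$ to each arc $I$. We take

$$\mathcal A=\mathcal C\otimes(d\text{ free currents}),$$

where $\mathcal C$ is any completely rational conformal net [9]. It describes the fermions and any interacting internal theory. One of the two factors may be absent. The currents are

$$J^i(f)=\frac1{2\pi\sqrt{\alpha'}}\int f\,\partial X^i_L\,d\sigma,\qquad [J^i(f),J^j(g)]=\frac{i\,\delta^{ij}}{4\pi}\int fg'\,d\sigma .\tag{4.1}$$

We work at fixed momentum. This only adds c-numbers to $J^i(f)$ and to $L_0$, which we subtract.

For each irreducible sector $\alpha$ of $\mathcal C$, let $\mathcal H_\alpha$ be the product of that sector with the oscillator Fock space. The spectrum of $L_0$ lies in $h_\alpha+\{0,1,2,\dots\}$, and one time step is

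$$U=e^{-ia(L_0-h_\alpha)},\qquad U^N=1 .\tag{4.2}$$

Our main result is the following.

> **(A)** *For every $N\ge3$ there are commuting integer valued observables $Z_{k,n}$, with $k\in\mathbb Z_N$ and $n=0,1,2,\dots$, whose spectral projections lie in $\mathcal A(I_k)$, with this property. Each $\mathcal H_\alpha$ can be identified unitarily with $L^2(\mu_\alpha)$, for a probability measure $\mu_\alpha$ on the arrays of integers $z=(z_{k,n})$, so that*
>
> - *$Z_{k,n}$ is multiplication by $z_{k,n}$;*
> - *$(U\psi)(z)=\psi(T^{-1}z)$, where the rule $(Tz)_{k,n}=z_{k+1,n}$ preserves $\mu_\alpha$.*

The next statement ties these data to the position of the string.

> **(B)** *Let $d\ge1$. The data $Z_{k,0},\dots,Z_{k,n}$ determine integers $Q^i_{k,n}$ such that*
> $$J^i(f_{k,n})=Q^i_{k,n}+\eta^i_{k,n}.\tag{4.3}$$
> *Here the $f_{k,n}$ are smooth, are supported in $I_k$, and tend to its indicator function as $n\to\infty$. In every state, $\sup_n\mathrm{Prob}(|\eta^i_{k,n}|>R)\to0$ as $R\to\infty$, although the ground state variance of $J^i(f_{k,n})$ diverges with $n$.*

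The last statement shows that the index $n$ must have infinite range.

> **(C)** *Let $d\ge1$ and $b<\pi/2$. A commuting family of observables, each located in an arc of length at most $b$, has no nondegenerate joint eigenvector. In particular, for $N\ge5$, demands (i), (ii) and (iv) cannot be met with countably many states per cell.*

We prove (A) in Sections 5–7, (B) in Section 8 and (C) in Section 9.

## 5. Quantum field theory in 1+1 dimensions

A free current is not a rational theory, but it lies inside one. It is the $U(1)$ invariant part of the level one $SU(2)$ current algebra, which is completely rational [10, 11]. The vacuum space of the latter is a sum of inequivalent Fock representations of the current, one for each integer value of $J(1)$. As an auxiliary device we therefore introduce

$$\mathcal B=\mathcal C\otimes SU(2)_1^{\otimes d},\qquad G=U(1)^d,\qquad \mathcal A(I)=\mathcal B(I)^G .$$

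The superscript denotes the invariant part. The group $G$ commutes with diffeomorphisms.

We use four known facts.

(a) *General properties* [12]. Algebras of disjoint arcs commute. Each is a type III factor, on which the vacuum state $\omega$ is faithful. If arcs increase to an arc, their algebras generate its algebra. The action of a diffeomorphism on $\mathcal B(I)$ depends only on its restriction to $I$, and is unitarily implemented in each irreducible sector. Möbius maps preserve $\omega$.

(b) *Split property* [9, 13]. Algebras of arcs with disjoint closures generate their tensor product. If $\overline{I^-}\subset I^+$, there is a type I factor $F$ with $\mathcal B(I^-)\subset F\subset\mathcal B(I^+)$. It can be chosen invariant under internal symmetries. (A type I factor is a copy of the algebra $\mathcal L(y)$ of all bounded operators on a Hilbert space $y$.)

(c) *Strong additivity* [9, 14]. For $\mathcal A$ as well as $\mathcal B$, the algebra of an arc is generated by the two arcs that remain when an interior point is deleted.

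(d) *Finite index* [9]. The net $\mathcal B$ has finitely many irreducible sectors. Let $O$ be a union of $N$ arcs with disjoint closures, and $O'$ the interior of its complement. In each irreducible sector there are a number $\lambda>0$ and a normal conditional expectation $\mathcal E$, from the commutant $\mathcal B(O')'$ onto $\mathcal B(O)$, such that

$$\lambda x\le\mathcal E(x)\qquad\text{for } x\ge0 .\tag{5.1}$$

Let $\hat{\mathcal H}$ be the direct sum of the irreducible sectors of $\mathcal C$, each taken once, tensored with the vacuum space of $SU(2)_1^{\otimes d}$. Under $\mathcal A$ it splits into inequivalent irreducible pieces $\mathcal H_{\alpha,q}$, with $q\in\mathbb Z^d$ and $\mathcal H_{\alpha,0}=\mathcal H_\alpha$. By (c), the cells together generate

$$\bigvee_k\mathcal A(I_k)=\bigoplus_{\alpha,q}\mathcal L(\mathcal H_{\alpha,q}).\tag{5.2}$$

We work on $\hat{\mathcal H}$, and return to $\mathcal H_\alpha$ at the end.

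We now construct the layers. Let $r$ denote rotation by $a$. Put

$$O_k=(ka-\tfrac a4,\,ka+\tfrac a4),\qquad O=\bigcup_kO_k,\qquad I^-=(\tfrac a4,\tfrac{3a}4).$$

Choose an orientation preserving diffeomorphism $\gamma$ that commutes with $r$ and agrees on $O_0$ with the Möbius map

$$\tan\frac{\gamma(\sigma)}2=\frac12\tan\frac\sigma2 .$$

It maps each cell onto itself and each $O_k$ into itself. The arcs $\gamma^m(I^-)$ increase to $I_0$. Let $V$ implement $\gamma$, sector by sector, and write $\Theta(x)=VxV^*$.

Choose an arc $I^+$ with $\overline{I^-}\subset I^+$ and $\overline{I^+}\subset\gamma(I^-)$. Take a $G$ invariant $F$ as in (b), choosing it separately in each tensor factor of $\mathcal B$. The type I factors $F_m=\Theta^m(F)$ increase with $m$, and by (a) they generate $\mathcal B(I_0)$. For $m\ge1$ write

$$F_m=F\otimes Y_m,\qquad Y_m=F'\cap F_m\cong\mathcal L(y_m).$$

The $N$ commuting type I factors $r^k(F)$ generate a type I factor $\mathcal F$. Hence

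$$\hat{\mathcal H}=\mathcal H_F\otimes K,\qquad \mathcal F=\mathcal L(\mathcal H_F),\qquad\mathcal F'=\mathcal L(K).$$

The space $K$ holds whatever is left near the cell boundaries. Now $\Theta^m(\mathcal F)$ is generated by $\mathcal F$ and the algebras $r^k(Y_m)$. Therefore $\Theta^m$ maps $\mathcal L(K)$ isomorphically onto the commutant of the $r^k(Y_m)$ in $\mathcal L(K)$. This gives a unitary identification

$$K\cong y_m^{\otimes N}\otimes K,\qquad \Theta^m(x)=1\otimes x,\tag{5.3}$$

in which $r^k(Y_m)$ acts on the $k$-th copy of $y_m$. After $m$ layers have been peeled off, the same space $K$ remains. A similar self-similarity is familiar from entanglement renormalization [15].

The essential estimate says that the remaining state cannot escape to infinity in $K$:

> *If positive operators $x_j\in\mathcal L(K)$ decrease strongly to zero, then for every $\xi\in\hat{\mathcal H}$,*
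> $$\lim_{j\to\infty}\ \sup_{m\ge0}\ \langle\xi,\Theta^m(x_j)\xi\rangle=0.\tag{5.4}$$

To prove it, let $c_\alpha$ be the projections on the irreducible summands of $\hat{\mathcal H}$ under $\mathcal B$, and let $\kappa$ be their number. They lie in $\mathcal L(K)$ and commute with $V$. Since $x\le\kappa\sum_\alpha c_\alpha xc_\alpha$ for $x\ge0$, it suffices to treat one summand.

By (b), $\mathcal B(O)$ is the tensor product of the $\mathcal B(O_k)$. It therefore carries the faithful normal state $\varphi=\omega\otimes\dots\otimes\omega$. The map $\Theta$ sends each $\mathcal B(O_k)$ into itself and acts there as a Möbius map. Thus $\varphi\circ\Theta=\varphi$.

The positive functionals bounded by multiples of a faithful normal state are norm dense among all positive normal functionals. So for each $\delta>0$ there is a constant $C$ such that

$$\langle\xi,v\xi\rangle\le C\varphi(v)+\delta\|v\|\qquad\text{for all positive }v\in\mathcal B(O).$$

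Finally, $\mathcal F\supset\mathcal B(O')$, so that $x_j\in\mathcal B(O')'$ and Eq. (5.1) applies. We obtain

$$\lambda\,\langle\xi,\Theta^m(x_j)\xi\rangle\le\langle\xi,\Theta^m(\mathcal E(x_j))\xi\rangle\le C\,\varphi(\mathcal E(x_j))+\delta\|x_1\| .$$

The right side does not depend on $m$. Its first term tends to zero because $\varphi\circ\mathcal E$ is normal, and $\delta$ is arbitrary. This proves Eq. (5.4).

## 6. The cell variables

Our variables must belong to $\mathcal A$, so they must be $G$ invariant. We arrange this with the local charge operators that the split property provides [16].

A continuous $U(1)$ action on a type I factor has a self-adjoint generator affiliated with that factor. After a constant shift, its spectrum consists of integers. We thus have commuting integer valued operators $Q=(Q^1,\dots,Q^d)$ that generate $G$ on $F$.

Likewise, $\Theta^m(Q)$ generates $G$ on $F_m$. It commutes with $Q$, because $Q$ is $G$ invariant. The difference $\Theta^m(Q)-Q$ commutes with $F$ and generates $G$ on $Y_m$. We call its joint eigenvectors in $y_m$ *charge vectors*. If $d=0$, every vector is a charge vector.

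Each nonzero charge eigenspace in $y_m$ has infinite dimension. Indeed, $Y_m^G$ contains the type III factor $\mathcal A(L)$ for any arc $L\subset\gamma(I^-)\setminus\overline{I^+}$, and this factor acts on each eigenspace.

A *setting* $s$ consists of an integer $m(s)\ge1$ and an orthonormal basis of $y_{m(s)}$ made of charge vectors, labelled by $\mathbb Z$. We fix a countable list of settings as follows. For each $m$, take a countable dense subset of the orthonormal $N$-tuples of charge vectors in $y_m$, and complete each tuple to such a basis.

Let $p^s_i\in Y^G_{m(s)}$ be the projection on basis vector $i$. Using the same setting in every cell gives the projections

$$P_{s,\mathbf i}=\prod_k r^k(p^s_{i_k})\in\mathcal L(K),\qquad\mathbf i=(i_0,\dots,i_{N-1}).$$

We call $\mathbf i$ *distinct* if its $N$ entries are pairwise different.

Given a sequence of settings $s_1,s_2,\dots$, put $M_0=0$ and $M_n=m(s_1)+\dots+m(s_n)$. Define

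$$Z_{k,n}=\sum_i i\;r^k\Theta^{M_{n-1}}(p_i^{s_n}),\qquad n\ge1 .\tag{6.1}$$

Let $Z_{0,0}$ label the vectors of an eigenbasis of $Q$ for $F$, and put $Z_{k,0}=r^k(Z_{0,0})$.

The spectral projections of $Z_{0,n}$ are $G$ invariant, and for $n\ge1$ they lie in $F_{M_{n-1}}'\cap F_{M_n}$. So all the $Z_{k,n}$ commute, they are located in the proper cells, and

$$U^*Z_{k,n}U=Z_{k+1,n}.\tag{6.2}$$

It remains to choose the sequence of settings. For this we need to know that the list is rich enough, even though all cells must use the same basis. Let $\mathcal R\subset\mathcal L(K)$ be the von Neumann algebra generated by all the $r^k(Y_m^G)$. It has two properties.

> **(R1)** *A normal linear functional that vanishes on every $P_{s,\mathbf i}$ with distinct $\mathbf i$ vanishes on $\mathcal R$.*
>
> **(R2)** *$\mathcal R$ contains rank one projections on $K$ whose sum is the identity.*

For (R1), fix $m$. On $\mathcal L(y_m^{\otimes N})$ the functional is given by a trace class operator $t$. By the density of our tuples,

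$$\langle v_1\otimes\dots\otimes v_N,\ t\ v_1\otimes\dots\otimes v_N\rangle=0\tag{6.3}$$

for all mutually orthogonal charge vectors $v_k$.

Now take arbitrary charge vectors $v_k$, with Gram matrix $g$, and a number $c>\|g\|$. The matrix $c\mathbb 1-g$ is positive, and has no entries between different charges. The charge eigenspaces have infinite dimension. We can therefore find vectors $u_k^{(j)}$, $j=1,2,\dots$, such that:

- $u_k^{(j)}$ has the charge of $v_k$ and is orthogonal to all the $v$'s;
- for each $j$, the Gram matrix of the $u_k^{(j)}$ is $c\mathbb 1-g$;
- vectors with different $j$ are orthogonal.

For each $j$, the vectors $v_k+u_k^{(j)}$ are mutually orthogonal, so they obey Eq. (6.3). As $j\to\infty$, their tensor product converges weakly to $v_1\otimes\dots\otimes v_N$. Since $t$ is compact, Eq. (6.3) holds for the $v_k$ themselves.

Projections on charge vectors span an ultraweakly dense subspace of $Y_m^G$. The functional thus vanishes on $(Y_m^G)^{\otimes N}$. These algebras increase with $m$ and generate $\mathcal R$, which proves (R1).

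For (R2), averaging over $G$ shows that the $F_m^G$ generate $\mathcal A(I_0)$. Let $e_0$ be a $G$ invariant minimal projection of $F$, and put $e=\prod_kr^k(e_0)$. Then $e\hat{\mathcal H}\cong K$, and $e_0F_m^Ge_0=e_0\otimes Y_m^G$. Compressing Eq. (5.2) by $e$ therefore gives

$$\mathcal R=\bigoplus_{\alpha,q}\mathcal L(e\mathcal H_{\alpha,q}),$$

which implies (R2).

## 7. Completeness

Assign probabilities $w_s>0$ to the settings in the list, and draw $s_1,s_2,\dots$ independently. We show that almost every sequence yields (A). The sequence is drawn once, to define the variables. The automaton itself has no random element.

We adapt the martingale argument by which Maassen and Kümmerer [17] proved purification under repeated measurement. Their criterion can fail in infinite dimensions [18]. Here Eq. (5.4) supplies the missing compactness.

Using Eq. (5.3), define $S_{s,\mathbf i}=\langle\mathbf i|\otimes1$ as an operator from $K$ to $K$. It obeys

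$$S_{s,\mathbf i}^*\,x\,S_{s,\mathbf i}=P_{s,\mathbf i}\,\Theta^{m(s)}(x).$$

For a product $S=S_{s_n,\mathbf i_n}\cdots S_{s_1,\mathbf i_1}$, iteration gives

$$S^*xS=E(\mathbf i_1,\dots,\mathbf i_n)\,\Theta^{M_n}(x),\tag{7.1}$$

where $E$ is the joint spectral projection of the variables (6.1) for layers $1,\dots,n$.

Let $\Xi=(\xi_1,\xi_2)$ be a unit vector in $K\oplus K$, with operators acting on both components. Write $\Gamma(\Xi)$ for the $2\times2$ matrix of inner products $\langle\xi_u,\xi_v\rangle$. Define a Markov chain, starting at $\Xi_0=\Xi$, by

$$\Xi_{n+1}=\frac{S_{s,\mathbf i}\,\Xi_n}{\|S_{s,\mathbf i}\,\Xi_n\|}\qquad\text{with probability }\ w_s\|S_{s,\mathbf i}\,\Xi_n\|^2 .$$

By Eq. (7.1), the settings in this chain are independent with law $w$. Given the settings, the outcomes follow the spectral measure $\langle\Xi,E(\cdot)\Xi\rangle$.

**The chain stays in a compact set with high probability.** Equation (7.1) gives

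$$\mathbb E\,\langle\Xi_n,x\,\Xi_n\rangle=\mathbb E\,\langle\Xi,\Theta^{M_n}(x)\,\Xi\rangle .$$

Fix $\varepsilon>0$. By Eq. (5.4), there are finite rank projections $\pi_j$ on $K$ with $\mathbb E\|(1-\pi_j)\Xi_n\|^2\le\varepsilon\,8^{-j}$ for all $n$. The set

$$\mathcal K_\varepsilon=\{\Phi:\ \|\Phi\|=1,\ \ \|(1-\pi_j)\Phi\|\le2^{-j}\text{ for all }j\ge1\}$$

is compact in norm. Markov's inequality yields

$$\mathrm{Prob}(\Xi_n\notin\mathcal K_\varepsilon)\le\varepsilon\qquad\text{for all }n.\tag{7.2}$$

**The two components become parallel.** Since $\sum_{\mathbf i}P_{s,\mathbf i}=1$, the matrices $\Gamma_n=\Gamma(\Xi_n)$ form a bounded martingale. They converge, almost surely and in mean, to a limit $\Gamma_\infty$. Define

$$\Delta(\Phi)=\sum_{s,\mathbf i}w_s\,\big\|\,\Gamma(S_{s,\mathbf i}\Phi)-\|S_{s,\mathbf i}\Phi\|^2\,\Gamma(\Phi)\,\big\| .$$

This is a sum of nonnegative continuous functions, so it is lower semicontinuous. Moreover,

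$$\mathbb E\,\Delta(\Xi_n)=\mathbb E\,\|\Gamma_{n+1}-\Gamma_n\|\to0 .$$

Suppose that $\Delta(\Phi)=0$ for a unit vector $\Phi=(\phi_1,\phi_2)$. Then

$$\langle\phi_u,x\phi_v\rangle=\langle\Phi,x\Phi\rangle\,\Gamma(\Phi)_{uv}$$

holds for every $x=P_{s,\mathbf i}$. By (R1) it holds for every $x\in\mathcal R$. By (R2) we may take for $x$ a rank one projection with $x\Phi\ne0$. The left side is then a matrix of rank one, and so $\det\Gamma(\Phi)=0$.

Consequently, for any $\delta>0$, the function $\Delta$ has a positive lower bound $c$ on the compact set $\mathcal K_\varepsilon\cap\{\det\Gamma\ge\delta\}$. With Eq. (7.2),

$$\mathrm{Prob}(\det\Gamma_n\ge\delta)\le\varepsilon+c^{-1}\,\mathbb E\,\Delta(\Xi_n).$$

Let $n\to\infty$, and then $\varepsilon\to0$. As $\delta$ was arbitrary,

$$\det\Gamma_\infty=0\qquad\text{almost surely}.\tag{7.3}$$

**Different cells hold different data.** Let $h(\Phi)$ be the probability that the next outcome is distinct, when the chain is at $\Phi$. It is lower semicontinuous. It is also strictly positive, by (R1) and $1\in\mathcal R$. So $h\ge c'>0$ on $\mathcal K_\varepsilon$.

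Let $\rho_n$ be the probability that none of the first $n$ outcomes is distinct. By Eq. (7.2),

$$\rho_n-\rho_{n+1}\ge c'(\rho_n-\varepsilon).$$

The left side tends to zero, so $\lim\rho_n\le\varepsilon$ for every $\varepsilon$. Almost surely, therefore, some layer has a distinct outcome.

**Fixing the settings.** Take an orthonormal basis of $K$, and apply the last two conclusions to each pair of basis vectors, divided by $\sqrt2$. There are countably many pairs. By Fubini's theorem, almost every sequence of settings makes both conclusions hold for all pairs, with probability one over the outcomes. Fix such a sequence.

Decompose $K=\int^\oplus K_z$ over the joint spectrum of the variables (6.1). By Eq. (7.1), the entries of $\Gamma_n$ are the ratios

$$\frac{\langle\xi_u,E(\mathbf i_1,\dots,\mathbf i_n)\,\xi_v\rangle}{\langle\Xi,E(\mathbf i_1,\dots,\mathbf i_n)\,\Xi\rangle}.$$

These converge to the corresponding Radon–Nikodym derivatives. Thus $\Gamma_\infty$ is the Gram matrix of $\xi_1(z),\xi_2(z)\in K_z$, divided by its trace.

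Equation (7.3) now says that the components of any two basis vectors are linearly dependent in almost every fiber. The components of all the basis vectors span almost every fiber. Hence the fibers are one dimensional, and the variables (6.1) are complete on $K$.

The $Z_{k,0}$ are complete on $\mathcal H_F$. All the $Z_{k,n}$ together therefore generate a maximal abelian algebra on $\hat{\mathcal H}$. They commute with the projection on $\mathcal H_\alpha$, so that projection belongs to the algebra. The restriction $\mathcal D$ of the algebra to $\mathcal H_\alpha$ is then maximal abelian as well. This is demand (ii), and the auxiliary sectors $q\ne0$ are no longer needed.

**Removing the phases.** Equation (6.2) still allows $U$ to carry a phase that depends on $z$. Order the sequences $(z_{k,0},z_{k,1},\dots)$ lexicographically. We have shown that, outside a null set, the $N$ cells hold $N$ different sequences. Let $\Pi_k\in\mathcal D$ project on the configurations in which cell $k$ holds the smallest one. These projections sum to one, and $U$ permutes them cyclically.

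A maximal abelian algebra on a separable Hilbert space has a cyclic vector $\xi$. Put

$$\chi=\sum_{t=0}^{N-1}U^t\,\Pi_0\,\xi,$$

and normalize it. Each term is cyclic for $\mathcal D$ in the range of one of the $\Pi_k$, so $\chi$ is cyclic. Since $U^N=1$, we have $U\chi=\chi$.

Let $\mu_\alpha$ be the distribution of the $Z$'s in the state $\chi$. It is invariant under $T$. The map $\psi(Z)\chi\mapsto\psi$ extends to a unitary map from $\mathcal H_\alpha$ onto $L^2(\mu_\alpha)$. By Eq. (6.2),

$$U\,\psi(Z)\chi=\psi(T^{-1}Z)\,\chi .$$

This completes the proof of (A).

## 8. The space-time lattice

Define $Q_{k,n}=r^k\Theta^{M_n}(Q)$. Our bases consist of charge vectors. Hence $Q_{k,0}$ is a function of $Z_{k,0}$, and $Q_{k,n}-Q_{k,n-1}$ is a function of $Z_{k,n}$.

Choose a smooth real $f$, supported in $I_0$ and equal to one on a neighborhood of $\overline{I^+}$. By locality, $e^{i\beta J^i(f)}$ acts on $\mathcal B(I^+)$ just as the global symmetry $e^{i\beta J^i(1)}$ does. It therefore commutes with $Q^i$, and it acts on $F$ in the same way as $e^{i\beta Q^i}$. The unitary group

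$$e^{i\beta\eta^i}=e^{i\beta J^i(f)}\,e^{-i\beta Q^i}$$

thus commutes with $F$. It also commutes with the other cells. So $\eta^i$ is a self-adjoint operator on $K$.

Now apply $r^k\Theta^{M_n}$ to the identity $J^i(f)=Q^i+\eta^i$. The current has conformal weight one, so the result is Eq. (4.3), with $f_{k,n}$ the rotated copy of $f\circ\gamma^{-M_n}$. The spectral projections for $|r^k(\eta^i)|>R$ lie in $\mathcal L(K)$ and decrease to zero as $R\to\infty$. Equation (5.4) then gives the uniform bound stated in (B).

The ground state variance of $J^i(f)$ is $\frac12\sum_{l>0}l\,|\hat f_l|^2$, where the $\hat f_l$ are the Fourier coefficients. This sum is infinite for the indicator function of a cell. By Fatou's lemma it diverges along $f_{k,n}$. This proves (B).

By Eq. (4.1), $J^i(f_{k,n})$ is the smeared displacement of $X_L^i$ across cell $k$, in units of

$$2\pi\sqrt{\alpha'} .\tag{8.1}$$

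This is the grid length found in Refs. [1, 2]. Here it comes from the charge lattice of $SU(2)_1$, and we do not claim that it is the only possible choice. Equation (4.3) is a continuum counterpart of the relation $a=A+\eta$ of Ref. [1], and it requires no exclusion of edge states.

To recover the classical string, fix $i$ and $n$. For each chirality, define integers by $X^{L,R}(k+1)-X^{L,R}(k)=Q^{L,R}_{k,n}$. Then

$$X(k,t)=X^L(t+k)+X^R(t-k)$$

obeys Eq. (3.1) exactly. It is defined up to an additive constant, and is periodic in $k$ up to a conserved integer. The continuum string thus contains a copy of 't Hooft's automaton at each resolution $n$.

## 9. Why finitely many integers do not suffice

The proof of (C) is similar in spirit to the exclusion of a Hall conductance for commuting projector models [19].

Let $f$ be a smooth function that rises from 0 to 1 near $\sigma=0$, falls back near $\sigma=\pi$, and is constant elsewhere. Put $g(\sigma)=f(\sigma-\pi/2)$, so that $\int fg'\,d\sigma=1$. Make the ramps so narrow that no arc of length $b$ meets both the support of $f'$ and that of $g'$. Set

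$$A=e^{i\beta J^1(f)},\qquad B=e^{i\beta J^1(g)} .$$

By Eq. (4.1), $A$ commutes with all observables in any arc where $f$ is constant, and likewise for $B$ and $g$. Furthermore,

$$AB=e^{-i\beta^2/4\pi}\,BA .\tag{9.1}$$

Suppose that the unit vector $\xi$ is a nondegenerate joint eigenvector. Each member of the family has an eigenprojection containing $\xi$, and the product of all these is $|\xi\rangle\langle\xi|$. Write this product as $P_1P_2$, where $P_1$ collects the members whose arcs miss the support of $f'$, and $P_2$ collects the others. Then $[P_1,A]=[P_2,B]=0$, and

$$\langle\xi,A\xi\rangle\langle\xi,B\xi\rangle=\langle\xi,AP_1P_2B\xi\rangle=\langle P_1\xi,ABP_2\xi\rangle=\langle\xi,AB\xi\rangle .$$

In the same way, the left side equals $\langle\xi,BA\xi\rangle$. For small $\beta\ne0$ it is nonzero, by continuity. This contradicts Eq. (9.1).

A complete set of data with countably many configurations would have a basis of nondegenerate joint eigenvectors, so (C) follows. The argument is unchanged if the observables also involve the right-moving fields.

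## 10. Fermions

The light cone superstring has $d=8$ and eight real fermions per chirality. The fermion bilinears generate $Spin(8)$ at level one. This is the theory of the even lattice $D_4$, which is completely rational [11], and we take it as $\mathcal C$.

After the GSO projection, the Neveu–Schwarz states form its vector sector and the Ramond states form one spinor sector. Statement (A) applies to both, with the same local variables. No Jordan–Wigner signs remain in the evolution law.

For the open string in flat space, the usual doubling turns the two chiralities into a single one on a circle. No constraint is left in the light cone gauge. At each momentum, its entire physical state space is therefore described by (A).

For a closed string with fixed momenta and windings, the world sheet Hilbert space is a finite sum of products of a left and a right sector. On each product, (A) gives a ring of $N$ cells, with one stream of data moving in each direction. Level matching then selects an invariant subspace of wave functions, as it does in the standard theory. We do not claim that it is a condition on individual configurations.

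Since the quantum theory has not been changed, it keeps its positive energy and, in ten dimensions, its Lorentz invariance. The Lorentz transformations need not permute the configurations.

## 11. Interactions

The proof never assumed that $\mathcal C$ is free. Known completely rational theories include the $SU(n)$ Wess–Zumino–Witten models at all levels, the unitary minimal models, and the even parts of the $\mathcal N=2$ minimal models used in Gepner compactifications [20]. A recent preprint extends this list to all simple unitary strongly rational vertex operator algebras [21]. Statement (A) thus applies to strings in curved internal spaces described by such theories.

The splitting and joining of strings is a different matter. Whether the exchange rule proposed in Ref. [1] reproduces string amplitudes remains open.

## 12. Conclusions

The equivalence between a single string and a local deterministic automaton holds in the continuum, for strings of finite length, and with interacting rational theories on the world sheet. It needs neither a regulator nor the removal of edge states. Scale invariance at the cell boundaries, combined with finite index, is what makes the local data complete.

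Our variables are obtained by an almost sure choice of bases, and we have no closed formula for them. Each cell holds an infinite sequence of integers, or equivalently one real number. By (C), the expectation of Ref. [1] that finitely many integers per cell would do cannot be realized locally in the continuum. Yet the layers never mix under the evolution, so any finite number of them can be predicted exactly, for all time steps, from finitely many integers.
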